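# FIRST ORDER TRANSITION IN THE FRUSTRATED 2-CHAIN SPIN LADDER: RIGOROUS RESULTS AWAY FROM THE SOLVABLE LINE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-½ Heisenberg ladder with second neighbor interactions is studied by a contour expansion and a two-phase doubling argument. The ground state is proved to have a first order transition whenever the ratio of diagonal to leg coupling lies between 9/10 and 10/9, with a jump of more than 0.79 in the rung correlation. In a narrower strip the full phase diagram is established. There are exactly two phases, Haldane and rung singlet, and both are gapped. The spin gap stays open through the transition, where the two lowest singlets are exponentially close in energy.

## I. INTRODUCTION

An antiferromagnetic ladder of two spin-½ chains can be gapped in two different ways. The spins may pair into singlets on the rungs, or they may form rung triplets which behave as a spin-1 Haldane chain. Diagonal bonds set these possibilities against each other. How one ground state gives way to the other has been debated for nearly thirty years.

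Here we settle this question in a region where the rung spins are not conserved. The Hamiltonian, on a ring with an even number $L$ of rungs, is

$$
H=\sum_j\big[J_\parallel(\mathbf S_{1,j}\cdot\mathbf S_{1,j+1}+\mathbf S_{2,j}\cdot\mathbf S_{2,j+1})+J_\perp\mathbf S_{1,j}\cdot\mathbf S_{2,j}+J_2(\mathbf S_{1,j}\cdot\mathbf S_{2,j+1}+\mathbf S_{2,j}\cdot\mathbf S_{1,j+1})\big],\tag{1}
$$

with $J_\parallel,J_2>0$. Put $y_1=J_\perp/J_\parallel$ and $y_2=J_2/J_\parallel$. Let $\mathbf T_j=\mathbf S_{1,j}+\mathbf S_{2,j}$ and $\mathbf D_j=\mathbf S_{1,j}-\mathbf S_{2,j}$, and let $n_j=\mathbf S_{1,j}\cdot\mathbf S_{2,j}+\frac34$ be the triplet projector. In units of $(J_\parallel+J_2)/2$, and up to a constant, $H$ becomes

$$
K=\sum_j[\mu n_j+\mathbf T_j\cdot\mathbf T_{j+1}+b\,\mathbf D_j\cdot\mathbf D_{j+1}],\qquad \mu=\frac{2y_1}{1+y_2},\quad b=\frac{1-y_2}{1+y_2}.\tag{2}
$$

Interchanging the two spins of every second rung reverses the sign of $b$, so the proofs need only treat $b\ge0$. We write $E_0\le E_1\le\cdots$ for the eigenvalues of $K$, with multiplicity, and $e(b,\mu)=\lim E_0/L$.

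On the line $y_2=1$ every $n_j$ is conserved. There $e(0,\mu)=\min(0,\mu+e_0)$ [1], where $e_0\simeq-1.401484$ is the energy per site of the spin-1 chain [2]. Zheng, Kotov and Oitmaa [3] used series expansions and diagonalization to continue this crossing into a first order line. They found that the singlet-singlet gap vanishes on it, while the triplet gap appears to stay open.

Wang [4] reported that the transition becomes continuous at weak coupling. Starykh and Balents [5] predicted an intermediate dimerized phase there. Some numerical studies supported such a phase [6] and others did not find it [7]. Hikihara and Starykh [8] argued that it gives way to a direct first order transition as the coupling grows. These studies agree on a first order transition near $y_2=1$, but we know of no proof for any $y_2\ne1$. Standard quantum Pirogov–Sinai theory [9] does not supply one, since it expands about classical configurations and the spin-1 chain is strongly fluctuating.

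To state our first result, define

$$
\kappa=0.394,\qquad z=\frac{4\sqrt3\,|b|}{\kappa},\qquad \eta=\frac1{6\pi}\ln\frac1{1-z^2}.\tag{3}
$$

The range $9/10\le y_2\le10/9$ corresponds to $|b|\le1/19$. In this range $z<0.926$ and $\eta<0.104$.

**Theorem 1.** *There is a continuous function $\mu_c(b)$ on $|b|\le1/19$ with the following properties.*

*(a) The triplet density $\partial e/\partial\mu$ (either one-sided derivative) is at least $1-\eta$ for $\mu<\mu_c$ and at most $\eta$ for $\mu>\mu_c$. Hence $\langle\mathbf S_{1,j}\cdot\mathbf S_{2,j}\rangle$ jumps at $\mu_c$ by at least $1-2\eta>0.79$.*

*(b) $|\mu_c+e_0|\le8b^2$. Equivalently,*

$$
\Big|y_{1c}-\tfrac12|e_0|(1+y_2)\Big|\le\frac{4(1-y_2)^2}{1+y_2}.
$$

*(c) For all $\mu$ and all large $L$ divisible by 4, every eigenstate that is odd under interchange of the chains has energy at least $E_0+\kappa\sqrt{1-z}>E_0+0.1$.*

Theorem 1 does not use the Haldane gap. Our second result uses one estimate from its recent computer-assisted proof [10], quoted in Eq. (14).

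**Theorem 2.** *There are positive constants $\delta,\Delta,c,C,L_*$ such that the following hold for $|b|<\delta$, all real $\mu$ and all even $L\ge L_*$.*

*(a) $E_2-E_0\ge\Delta$. In particular the ground state is a singlet and the spin gap is at least $\Delta$, also at the transition.*

*(b) If $\mu\ne\mu_c(b)$, then $E_1-E_0\ge\Delta$ for all sufficiently large even $L$, uniformly on compact sets that avoid the transition line.*

*(c) If $\mu=\mu_c(b)$, the two lowest states are singlets and $E_1-E_0\le Ce^{-cL}$.*

By (b), every point with $\mu<\mu_c$ is joined by a uniformly gapped path to the Haldane state at $b=0$. Every point with $\mu>\mu_c$ is joined in the same way to the product of rung singlets. The strip therefore contains no intermediate phase.

Section II proves Theorem 1 by a Peierls argument with chessboard estimates, in the tradition of Refs. [11]. Section III proves Theorem 2 by extending the doubling method of Ref. [10] to two coexisting phases. Grover [12] has extended that method to degenerate states related by a symmetry, which our two phases are not. Section IV gives our conclusions.

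## II. CONTOUR EXPANSION

Throughout this section $0\le b\le1/19$, $L$ is a large multiple of 4, and the inverse temperature satisfies $\beta\ge10^4$. Constants $c,C>0$ are independent of $b,\mu,L,\beta$ and may change from line to line.

### A. World lines

Label the rung singlet by the color $0$ and the Cartesian triplet states by the colors $1,2,3$. For $\sigma<\tau$ let

$$
A^{\sigma\tau}=|\sigma\rangle\langle\tau|-|\tau\rangle\langle\sigma|,\qquad X^{\sigma\tau}=|\sigma\rangle\langle\tau|+|\tau\rangle\langle\sigma|.
$$

With a suitable phase for the singlet, the components of $\mathbf D$ are $\pm iA^{0\sigma}$ and those of $\mathbf T$ are the remaining $\pm iA^{\sigma\tau}$. Thus

$$
K=\sum_j\Big[\mu n_j-\sum_{\sigma<\tau}w_{\sigma\tau}A_j^{\sigma\tau}A_{j+1}^{\sigma\tau}\Big],\tag{4}
$$

where $w_{0\sigma}=b$ and the other $w_{\sigma\tau}$ equal 1. Let $\tilde K$ be the same operator with $X$ in place of $A$. Write $Z=\operatorname{Tr}e^{-\beta K}$ and $\tilde Z=\operatorname{Tr}e^{-\beta\tilde K}$.

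We expand in the bond terms as in Refs. [10,13]. A *history* of a bond is a finite set of events, each with a time in $[0,\beta)$, a label $\sigma\tau$ and weight $w_{\sigma\tau}dt$. This defines a finite measure on histories.

Given the histories $\omega,\omega'$ on the two sides of a rung, merge them in time order. Let $\mathcal T(\omega,\omega')$ be the trace of the resulting product of matrices $A^{\sigma\tau}$, with factors $e^{-\mu n\,\Delta t}$ between events. This kernel is real, bounded and symmetric. It defines a self-adjoint Hilbert–Schmidt operator, and

$$
Z(L,\beta)=\operatorname{Tr}\mathcal T^L.\tag{5}
$$

Inserting the color basis writes $Z$ as an integral over *configurations* of events and color trajectories on the space-time torus. The weights have signs. Their absolute values are the weights of $\tilde Z$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation with respect to the latter.

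**Lemma 1.** $Z\le\tilde Z\le8Z$.

*Proof.* The first inequality is clear. For the second we use a sign transformation of a known type [14]. Let $U$ multiply each color word by $(-1)^{\text{number of inversions}}$.

On an interior bond, a move $\sigma\tau\to\tau\sigma$ changes this sign and a move $\sigma\sigma\to\tau\tau$ does not. Hence $U$ turns $A\otimes A$ into $X\otimes X$. On the closing bond there is an extra sign for each intervening letter $\sigma$ or $\tau$. This gives a factor $s_\sigma s_\tau$, where $s_\sigma=\pm1$ is the conserved parity of the number of rungs of color $\sigma$.

In each of the eight parity sectors, $\tilde K$ is therefore equivalent to the operator $K^s$ obtained by multiplying $w_{\sigma\tau}$ by $s_\sigma s_\tau$ on the closing bond. Now $\operatorname{Tr}e^{-\beta K^s}=\operatorname{Tr}(\mathcal T^L\Sigma_s)$, where $\Sigma_s$ multiplies each history by a sign. Since $\mathcal T^L\ge0$, this is at most $Z$. ∎

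### B. A variational bound

**Lemma 2.** $e_0<-1.397$.

*Proof.* Place an auxiliary spin ½ at the left end of an open spin-1 chain. Let $h_i$ be the total spin of this spin and the first $i$ sites. In the basis $|h_1,h_2,\dots\rangle$ with total $S^z=\frac12$, the operator $\mathbf T_i\cdot\mathbf T_{i+1}$ can change only $h_i$.

The standard recoupling formulas [15] give its elements. For $(h_{i-1},h_i,h_{i+1})=(a,h,a')$ the diagonal element is

$$
-\frac{f(a,h)f(a',h)}{h(h+1)},\qquad f(a,h)=\tfrac12[h(h+1)+2-a(a+1)].
$$

For $a,a'\in\{\frac12,\frac32\}$, the element between $h=\frac12$ and $h=\frac32$ is $-\frac{\sqrt2}3v_av_{a'}$, with $v_{1/2}=1$ and $v_{3/2}=\sqrt{5/2}$. The common sign of these four elements is a phase convention.

Take the product state in which each $h_i$ has amplitude $\sqrt p$ to be $\frac12$ and $\sqrt q$ to be $\frac32$, where $p+q=1$. This is a simple member of the matrix product family of Ref. [16]. Its energy per bond is

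$$
-\tfrac43p\big(p-\tfrac q2\big)^2-\tfrac4{15}q\big(\tfrac{5p}2+q\big)^2-\tfrac{2\sqrt2}3\sqrt{pq}\,\big(p+q\sqrt{5/2}\big)^2 .
$$

At $q=1/50$ the three terms are less than $-1.22944$, $-0.03253$ and $-0.13507$. ∎

### C. The weight of a contour

Draw a vertical wall at $(j+\frac12,t)$ whenever $n_j(t)\ne n_{j+1}(t)$. Only the events labelled $0\sigma$ change $n$, and we call them *jumps*.

A jump on the bond $(j,j+1)$ flips both $n_j$ and $n_{j+1}$. It switches the walls at $j-\frac12$ and $j+\frac32$ on or off, and leaves the one at $j+\frac12$ alone. We draw it as a horizontal segment from $j-\frac12$ to $j+\frac32$.

The walls on even bonds and on odd bonds thus form two separate families. Each family consists of disjoint simple closed curves, the *contours*. A contour $\gamma$ with $m$ jumps and total vertical length $V$ has length $|\gamma|=2m+V$.

**Lemma 3.** *The probability density, with respect to its $m$ jump times, that a given curve $\gamma$ is a contour is at most*

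$$
(\sqrt3\,b)^m e^{-\kappa V}.\tag{6}
$$

*Proof.* Group the rungs into $M=L/2$ blocks of two, so that the vertical pieces of $\gamma$ lie inside blocks. Its jumps are then events on bonds between blocks. Let $I_k$ be the set of times at which $\gamma$ runs inside block $k$, and $V_k$ the length of $I_k$. Let $r_k$ be the number of its jumps adjacent to block $k$. Then $\sum V_k=V$ and $\sum r_k=2m$.

For $\gamma$ to occur, its jumps must be present and each block $k$ must contain exactly one triplet throughout $I_k$. Integrate over the interior of block $k$ under these conditions. This gives a bounded kernel $\mathcal K_k$. Its arguments are the histories on the two outer bonds, together with the labels $\sigma$ of the prescribed jumps on those bonds. By Hölder's inequality for Schatten norms, the density is at most

$$
\frac{b^m}{\tilde Z}\operatorname{Tr}(\mathcal K_1\cdots\mathcal K_M)\le\frac{b^m}{\tilde Z}\prod_k\big[\operatorname{Tr}(\mathcal K_k\mathcal K_k^*)^{M/2}\big]^{1/M}.\tag{7}
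$$

The adjoint $\mathcal K_k^*$ describes the mirror image of block $k$. The last trace therefore belongs to a ring in which this block alternates with its mirror image.

We read that trace in the time direction. Let $Q$ project on the states with exactly one triplet in every block. During $I_k$ the ring evolves with $Q\tilde KQ$ on the range of $Q$, and at other times with $\tilde K$. At each of the $r_k$ jump times, the operator $\sum_\sigma X^{0\sigma}\otimes X^{0\sigma}$, of norm $\sqrt3$, acts on $M/2$ disjoint bonds. A second use of Hölder's inequality gives

$$
\operatorname{Tr}(\mathcal K_k\mathcal K_k^*)^{M/2}\le3^{r_kM/4}\,\tilde Z^{1-V_k/\beta}Z_Q^{V_k/\beta},\qquad Z_Q=\operatorname{Tr}\big(Qe^{-\beta Q\tilde KQ}\big).
$$

So (7) is at most $(\sqrt3\,b)^m(Z_Q/\tilde Z)^{V/(\beta M)}$.

It remains to bound $Z_Q/\tilde Z$. On the range of $Q$, let Pauli matrices $\pi_k^x,\pi_k^z$ act on the position of the triplet in block $k$. The bond inside the block contributes $-b\pi_k^x$. Between blocks, $Q$ removes the terms proportional to $b$, and the rest is at least $-2n_jn_{j+1}$. Hence

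$$
Q\tilde KQ\ge\sum_k\Big[\mu-\tfrac12+\tfrac12\pi_k^z\pi_{k+1}^z-\tfrac b2(\pi_k^x+\pi_{k+1}^x)\Big]\ge M\Big(\mu-\tfrac12-\sqrt{\tfrac14+b^2}\Big),
$$

because the last two terms in the bracket anticommute. It follows that $Z_Q\le6^Me^{-\beta M(\mu-1-b^2)}$.

The all-singlet trial state gives $\tilde Z\ge1$. Lemma 2 gives $\tilde Z\ge e^{-2\beta M(\mu-1.397)}$ for large $L$. Taking the geometric mean of these two bounds eliminates $\mu$:

$$
(Z_Q/\tilde Z)^{1/(\beta M)}\le\exp\big[-0.397+b^2+\beta^{-1}\ln6\big]\le e^{-\kappa}.\qquad∎
$$

### D. Sums over contours

Follow a contour from one of its jumps. Each further jump is specified by a signed time step $u$ and one of two horizontal directions. By (6), summing over these choices gives a factor

$$
2\sqrt3\,b\int e^{-\kappa|u|}du=z<1.
$$

The closing vertical piece has at most two choices. Contours without jumps are vertical circles, each of probability at most $e^{-\kappa\beta}$.

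The geometric series still converges if a factor $e^{c|\gamma|}$ with small $c$ is included. Therefore

$$
\mathbb E\sum_\gamma e^{c|\gamma|}\le CL\beta,\qquad \mathbb P(\text{some }|\gamma|\ge\ell)\le CL\beta e^{-c\ell}.\tag{8}
$$

This controls all noncontractible contours, since their length is at least $\min(L,\beta)$.

A contractible contour lifts to a closed walk in the plane. The walk has an even number $m$ of steps between neighboring blocks. It visits blocks $k_1,\dots,k_m$ and makes time steps $u_1,\dots,u_m$ with $\sum u_i=0$. Each contour has $2m$ rooted, oriented descriptions.

Drop the requirement of self-avoidance. The total weight (6) of one family, per block and per unit time, is then at most

$$
W_m=\frac{\kappa z^m}{2m}B_md_m,\qquad B_m=2^{-m}\binom m{m/2},\qquad d_m=\int\frac{d\omega}{2\pi}(1+\omega^2)^{-m}=\frac{mB_{2m}}{2m-1}.
$$

Since $B_m\le\sqrt{2/(\pi m)}$,

$$
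W_m\le\frac{\sqrt2\,\kappa z^m}{2\pi m(2m-1)}.\tag{9}
$$

The area enclosed by a contour is $|\sum k_iu_i|$. We compute its mean square over all closed walks of $m$ steps, with the weights normalized.

For the horizontal steps, $\langle(k_i-k_{i+r})^2\rangle=r(m-r)/(m-1)$. Hence $\langle\sum(k_i-\bar k)^2\rangle=m(m+1)/12$, where $\bar k$ is the mean position. For the time steps, Fourier transformation and an integration by parts give

$$
\kappa^2\langle u_i^2\rangle=\frac{4(m-1)(d_{m+1}-d_{m+2})}{d_m}=\frac{(m-1)(2m-1)}{m(m+1)}.
$$

The $u_i$ are exchangeable, sum to zero, and are independent of the $k_i$. Thus

$$
\Big\langle\Big(\sum k_iu_i\Big)^2\Big\rangle=\frac m{m-1}\langle u_i^2\rangle\Big\langle\sum(k_i-\bar k)^2\Big\rangle=\frac{m(2m-1)}{12\kappa^2}.
$$

The translates of a contour that enclose a given point have total measure equal to its area. Adding the two families and using the Cauchy–Schwarz inequality, the expected number of contractible contours around a point is at most

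$$
2\sum_{m\ \rm even}\frac{W_m}\kappa\sqrt{\frac{m(2m-1)}{12}}\le\sum_{m\ \rm even}\frac{z^m}{3\pi m}=\eta.\tag{10}
$$

Here $m\ge2$, and we used $m/(2m-1)\le2/3$.

### E. The transition

Suppose all contours are contractible. The value of $n$ changes exactly when a contour is crossed, so

$$
\phi=n_j(t)+\#\{\text{contours enclosing }(j,t)\}\pmod 2\tag{11}
$$

does not depend on $(j,t)$. We call $\phi\in\{0,1\}$ the *phase* of the configuration.

Let $\nu$ be the space-time average of $n_j(t)$, and let $L,\beta\to\infty$ at a fixed ratio. By (8), the phase is defined with probability tending to one. Setting $\phi=0$ otherwise, (10) gives

$$
\mathbb E|\nu-\phi|\le\eta+o(1).\tag{12}
$$

*Proof of Theorem 1(a).* By Lemma 1, $-(L\beta)^{-1}\ln\tilde Z\to e$. Also $\mathbb Ee^{-sL\beta\nu}=\tilde Z(\mu+s)/\tilde Z(\mu)$. Wherever $e$ is differentiable in $\mu$, the exponential Chebyshev inequality therefore shows that $\nu\to\partial_\mu e$ in probability. By (12), this derivative cannot lie in $(\eta,1-\eta)$.

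The function $e$ is concave. The term $\mathbf D_j\cdot\mathbf D_{j+1}$ has norm $\sqrt3$, and it has zero expectation when all $n_j$ are fixed. Hence

$$
e(0,\mu)-\sqrt3\,b\le e(b,\mu)\le e(0,\mu)=\min(0,\mu+e_0).\tag{13}
$$

The slope thus decreases from 1 at $\mu=-\infty$ to 0 at $\mu=+\infty$. It must jump across $(\eta,1-\eta)$ at a single point $\mu_c$. This point is the unique maximizer of $e(b,\mu)-\mu/2$, so it is continuous in $b$. ∎

*Proof of (b).* For almost every $b$, the quantity $-b\,\partial_be$ is the limiting number of jumps per rung and unit time. By (8), noncontractible contours do not contribute to it, so it is at most $\sum mW_m$. Since $W_m\propto b^m$, integration and (9) give

$$
e(0,\mu)-e(b,\mu)\le\sum W_m\le\frac{\sqrt2}{2\pi}\,\frac{48b^2}\kappa\sum_{m\ \rm even}\frac1{m(2m-1)}\le7b^2 .
$$

The last sum equals $\frac32\ln2-\frac\pi4<0.255$.

At $\mu_0=-e_0$ we therefore have $e(b,\mu_0)\ge-7b^2$. On the other hand, apply the upper bound (13) at $\mu_c$ and integrate the slope bounds of (a) from $\mu_c$ to $\mu_0$. For either ordering of the two points this gives $e(b,\mu_0)\le-(1-\eta)|\mu_c-\mu_0|$. Since $7/(1-\eta)<8$, the claim follows. ∎

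*Proof of (c).* In the odd sector the number of triplets is odd. Each family then has an odd number of walls at every time, so some contour winds around the time direction. Orient it so that $\sum u_i\ge\beta$.

For $\theta>0$ we have $e^{-\kappa V}\le e^{-\theta\beta}\prod_ie^{\theta u_i-\kappa|u_i|}$. In the sum leading to (8), this replaces $z$ by $z\kappa^2/(\kappa^2-\theta^2)$, which is less than 1 when $\theta<\kappa\sqrt{1-z}$. With Lemma 1 we obtain

$$
\operatorname{Tr}_{\rm odd}e^{-\beta K}\le C_\theta L\beta e^{-\theta\beta}Z.
$$

Now let $\beta\to\infty$ at fixed $L$. ∎

## III. TWO-PHASE DOUBLING ANALYSIS

Let $Z^{\rm H}$ be the partition function of the spin-1 Heisenberg ring, and put $L_k=2304\cdot2^k$ and $\beta_k=784\cdot2^k$. Reference [10] proves, in its proposition "Uniform gap from two initial purities" and the second initialization, that

$$
\frac{Z^{\rm H}(2L_k,\beta_k)}{Z^{\rm H}(L_k,\beta_k)^2}\quad\text{and}\quad\frac{Z^{\rm H}(2L_k,2\beta_k)}{Z^{\rm H}(2L_k,\beta_k)^2}
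$$

are both at least $1-\frac15 20^{-2^k}$. We need only the consequence

$$
q_k:=Z^{\rm H}(2L_k,2\beta_k)/Z^{\rm H}(L_k,\beta_k)^4\to1.\tag{14}
$$

For the ladder at coexistence the corresponding ratio does not tend to 1, so the criterion of Ref. [10] does not apply. We instead split $Z$ into the contributions of the two phases, as in finite-size scaling theory [17], and double each contribution separately.

### A. Partition functions of the two phases

Let $Z_\phi$ be the *signed* weight of the configurations that have only contractible contours and have phase $\phi$. At the scale $(L,\beta)=(L_k,\beta_k)$, with $k$ large, define

$$
F^\phi_{ij}=\frac{Z_\phi(iL,j\beta)}{Z(L,\beta)^{ij}},\qquad i,j\in\{1,2,4\}.
$$

Equation (5) and the Gibbs trace give $Z(iL,j\beta)\le Z(L,\beta)^{ij}$. Hence $|F^\phi_{ij}|\le8$ by Lemma 1.

Call a contour *long* if its length is at least $\beta/8$. By (8) and Lemma 1, on each of the nine tori the configurations with a long contour have absolute weight at most $\epsilon_kZ(L,\beta)^{ij}$, where $\epsilon_k=Ce^{-c2^k}$. In particular,

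$$
F^0_{ij}+F^1_{ij}=Z(iL,j\beta)/Z(L,\beta)^{ij}+O(\epsilon_k).\tag{15}
$$

**Lemma 4.** *Up to $O(\epsilon_k)$, each row and each column of $F^\phi$ equals $(P_1,P_2,P_4)$, where $P_r=\sum_l\lambda_l^r$ for some list of numbers $\lambda_l\ge0$.*

*Proof.* Define the *local phase* at a point by (11), counting only contours that are not long. It depends only on the configuration within distance $\beta/8$ of the point. It equals $\phi$ when no contour is long.

Fix $i$. In the world line expansion of $e^{-\beta K/2}$ on $iL$ rungs, keep only the trajectories with local phase $\phi$ at $(0,\beta/4)$. The resulting matrix $G$ is real. It is symmetric because time reversal preserves both the condition and the weights.

Now $\operatorname{Tr}G^{2j}$ is the signed weight, on the torus $iL\times j\beta$, of the configurations with local phase $\phi$ at $2j$ specified points. It differs from $Z_\phi(iL,j\beta)$ only through configurations with a long contour. We may therefore take the $\lambda_l$ to be the eigenvalues of $G^2/Z(L,\beta)^i$.

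Next fix $j$. In the kernel of $\mathcal T^{L/2}$ at inverse temperature $j\beta$, keep only the configurations in which both central rungs have local phase $\phi$ at time 0. This kernel is real and bounded, and mirror symmetry makes it symmetric. The same argument applies to the traces of its powers $2i$. ∎

Lemma 4 gives $F^\phi_{11}\ge-O(\epsilon_k)$. Let $x_k$ be the point of $[0,1]$ nearest to $F^1_{11}$. Then (15) gives $F^1_{11}=x_k+O(\epsilon_k)$ and $F^0_{11}=1-x_k+O(\epsilon_k)$.

### B. Doubling

Define the defect

$$
a_k=\max_{\phi}\ \max_{i,j\in\{1,2\}}\big|F^\phi_{ij}-(F^\phi_{11})^{ij}\big|.
$$

**Lemma 5.** *There is $\delta>0$ such that $a_k\le Ce^{-c2^k}$ for $b<\delta$, all $\mu$ and all large $k$.*

*Proof.* Power sums of nonnegative numbers satisfy

$$
0\le P_2^2-P_4=2\sum_{l<l'}\lambda_l^2\lambda_{l'}^2\le\tfrac12(P_1^2-P_2)^2.\tag{16}
$$

This is the squaring inequality of Ref. [10] without denominators. In this form it remains useful when one phase has very small weight.

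Fix $\phi$ and drop the indices $\phi$ and $k$. For $j=1,2$ we have $F_{1j}^2-F_{2j}=O(a)$. Lemma 4 and (16) give

$$
F_{4j}=F_{2j}^2+O(a^2+\epsilon).
$$

Consequently $F_{i1}^2-F_{i2}=O(a+\epsilon)$ for $i=1,2,4$. Applying (16) in the other direction gives

$$
F_{i4}=F_{i2}^2+O(a^2+\epsilon).
$$

Together these relations yield

$$
F_{ij}=F_{11}^{\,ij}+O(a+\epsilon),\qquad i,j\in\{1,2,4\},\tag{17}
$$

$$
F_{2i,2j}=F_{22}^{\,ij}+O(a^2+\epsilon),\qquad i,j\in\{1,2\}.\tag{18}
$$

The entries at the next scale are $F_{2i,2j}/R^{ij}$, where by (15) and (17)

$$
R=Z(2L,2\beta)/Z(L,\beta)^4=x^4+(1-x)^4+O(a+\epsilon).
$$

For small $a$ and $\epsilon$ we have $R\ge1/9$. By (18) there is therefore a constant $C_1\ge1$ such that

$$
a_{k+1}\le C_1(a_k^2+\epsilon_k)\quad\text{whenever }a_k,\epsilon_k\le1/(2C_1).\tag{19}
$$

To start the iteration, use (14) to choose a large $k_0$ with

$$
1-q_{k_0}\le\frac1{8C_1},\qquad 4C_1^2\epsilon_k\le2^{-2^{k+1-k_0}}\quad\text{for all }k\ge k_0.
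$$

At $b=0$ there are no jumps, so $Z_0=1$ and $Z_1=e^{-\mu L\beta}Z^{\rm H}$. For $i,j\le2$ the ratios $Z^{\rm H}(iL,j\beta)/Z^{\rm H}(L,\beta)^{ij}$ lie in $[q_k,1]$. Hence $a_{k_0}\le1/(8C_1)$ at $b=0$, for every $\mu$.

For $b>0$, on a torus of area $S$, the configurations containing a jump have total absolute weight

$$
\tilde Z(b)-\tilde Z(0)\le8\big(e^{\sqrt3\,bS}-1\big)Z(0).
$$

At the fixed scale $k_0$, the entries $F^\phi_{ij}$ thus converge to their values at $b=0$ uniformly in $\mu$. Choose $\delta$ so that $a_{k_0}\le1/(4C_1)$ for $b<\delta$. Induction with (19) then gives $2C_1a_k\le2^{-2^{k-k_0}}$. ∎

From now on, $\approx$ denotes equality up to $Ce^{-c2^k}$, uniformly in $b<\delta$ and $\mu$. We have shown that

$$
\frac{Z(iL_k,j\beta_k)}{Z(L_k,\beta_k)^{ij}}\approx x_k^{ij}+(1-x_k)^{ij},\qquad i,j\in\{1,2,4\},\tag{20}
$$

$$
x_{k+1}\approx\frac{x_k^4}{x_k^4+(1-x_k)^4}.\tag{21}
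$$

### C. Low lying levels

**Lemma 6.** *Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ have power sums $P_r\approx s^r+t^r$ for $r=1,2,4$, where $1\ge s\ge t\ge0$ and $s\ge1/16$. Then $\lambda_1\approx s$, $\lambda_2\approx t$ and $\Lambda:=\sum_{l\ge3}\lambda_l\approx0$.*

*Proof.* The products $\lambda_l\lambda_{l'}$ with $l<l'$ have sum $(P_1^2-P_2)/2\approx st$. Their squares have sum $(P_2^2-P_4)/2\approx(st)^2$. So the cross terms in the square of the first sum add up to $\approx0$.

Keeping only the cross terms between products that contain $\lambda_1$ gives the lower bound

$$
\lambda_1^2\Big[(\lambda_2+\Lambda)^2-\sum_{l\ge2}\lambda_l^2\Big]\ge\lambda_1^2\Lambda^2 .
$$

Since $\lambda_1\ge P_2/P_1$ is bounded away from zero, $\Lambda\approx0$. Then $\lambda_1+\lambda_2\approx s+t$ and $\lambda_1\lambda_2\approx st$, which determine $\lambda_1$ and $\lambda_2$. The square roots taken here only reduce $c$. ∎

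*Proof of Theorem 2(a).* For $j=1,2,4$, apply Lemma 6 and (20) to the eigenvalues of $\mathcal T^{L_k}/Z(L_k,\beta_k)^j$ at inverse temperature $j\beta_k$. Up to the stated error, two of them are $x_k^j$ and $(1-x_k)^j$, and the others sum to zero.

Any large even $L$ can be written as $\theta L_k$ with $1\le\theta\le2$. Equation (5) then gives

$$
Z(L,j\beta_k)/Z(L_k,\beta_k)^{\theta j}\approx x_k^{\theta j}+(1-x_k)^{\theta j},\qquad j=1,2,4.
$$

Apply Lemma 6 again, now to the numbers $e^{-\beta_kE_l}/Z(L_k,\beta_k)^\theta$. With $p_k=\min(x_k,1-x_k)$ we find

$$
e^{-\beta_k(E_2-E_0)}\approx0,\qquad e^{-\beta_k(E_1-E_0)}\approx\Big(\frac{p_k}{1-p_k}\Big)^\theta.\tag{22}
$$

Since $\beta_k=784\cdot2^k$, the first relation gives a uniform positive lower bound on $E_2-E_0$. A level of nonzero spin is at least threefold degenerate, so its energy is at least $E_2$. ∎

*Proof of (b) and (c).* Put $\xi_k=2x_k-1$. Equation (21) reads

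$$
|\xi_{k+1}-g(\xi_k)|\le\delta_k:=Ce^{-c2^k},\qquad g(\xi)=\tanh(4\operatorname{artanh}\xi).
$$

The function $g$ is odd, and $g(\xi)\ge\min(2\xi,0.9)$ on $[0,1]$. We consider only $k$ so large that $\delta_k\le0.05$.

Suppose $|\xi_k|>2\delta_k$ for one such $k$. Then $\xi_{k+1}$ has the same sign, and $|\xi_{k+1}|\ge\min(\frac32|\xi_k|,0.8)$. The condition persists, so after finitely many steps $p_k\le0.1$. From then on $p_{k+1}\le2p_k^4+\delta_k$, and eventually $p_{k+1}\le2\delta_k$.

The starting condition is open in $(b,\mu)$, and the number of steps is locally bounded. This leaves three possibilities:

1. $x_k\to1$, with $p_k\approx0$ for large $k$.
2. $x_k\to0$, with $p_k\approx0$ for large $k$.
3. $x_k\approx\frac12$ for all $k$ considered.

The first two each occur on an open set of parameters.

Decrease $\delta$ so that $16\eta<\frac14$. For $\mu>\mu_c$, concavity and Theorem 1(a) give $\limsup\mathbb E\nu\le\eta$. Lemma 1 and (12) then give

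$$
x_k\le8\,\mathbb P(\phi=1)\le16\eta+o(1),
$$

so case 2 holds. In the same way, case 1 holds for $\mu<\mu_c$. In both cases (22) proves (b), after decreasing $\Delta$ if necessary.

At $\mu=\mu_c$, openness excludes cases 1 and 2. Thus $p_k\approx\frac12$, and (22) gives $E_1-E_0\le Ce^{-cL}$. For large $L$ both levels lie below $E_2$, so both are singlets. ∎

## IV. CONCLUSIONS

The level crossing of the ladder at $y_2=1$ survives the loss of the local conservation laws. For $9/10\le y_2\le10/9$ it remains a first order transition, with explicit bounds on its position, on the jump in the rung correlation and on the gap to antisymmetric excitations.

In a strip around $y_2=1$, and for every rung coupling, we have proved the picture proposed in Ref. [3]. A single line separates two phases with unique gapped ground states. On that line the singlet-singlet gap closes exponentially with the length, while the spin gap stays open.

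We have not evaluated the width $\delta$ of this strip, and the value our argument would give is very small. The contour sums diverge near $y_2=0.89$, so the existence of a dimerized phase at weak interchain coupling is not decided here.

## REFERENCES

[1] M. P. Gelfand, Phys. Rev. B **43**, 8644 (1991); I. Bose and S. Gayen, Phys. Rev. B **48**, 10653 (1993); Y. Xian, Phys. Rev. B **52**, 12485 (1995); H. Kitatani and T. Oguchi, J. Phys. Soc. Jpn. **65**, 1387 (1996).

[2] S. R. White and D. A. Huse, Phys. Rev. B **48**, 3844 (1993).

[3] Zheng Weihong, V. Kotov and J. Oitmaa, Phys. Rev. B **57**, 11439 (1998).

[4] X. Wang, arXiv:cond-mat/9803290.

[5] O. A. Starykh and L. Balents, Phys. Rev. Lett. **93**, 127202 (2004).

[6] G.-H. Liu, H.-L. Wang and G.-S. Tian, Phys. Rev. B **77**, 214418 (2008).

[7] H.-H. Hung *et al.*, arXiv:cond-mat/0605719; E. H. Kim, Ö. Legeza and J. Sólyom, arXiv:0712.2730; G. Barcza *et al.*, arXiv:1104.3990; X.-H. Chen *et al.*, arXiv:1508.03941.

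[8] T. Hikihara and O. A. Starykh, Phys. Rev. B **81**, 064432 (2010).

[9] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[10] OpenAI, *The periodic spin-one Haldane gap*, preprint (24 September 2026), github.com/openai/math, result 268.

[11] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982); M. Biskup and R. Kotecký, arXiv:math-ph/0505011.

[12] T. Grover, arXiv:2611.07400.

[13] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); H. Tasaki, arXiv:2610.34330.

[14] T. Nakamura, arXiv:cond-mat/9707019; T. Hakobyan, arXiv:cond-mat/0702148; K. Okunishi and K. Harada, arXiv:1312.2643; S. Wessel, B. Normand, F. Mila and A. Honecker, arXiv:1704.01973.

[15] A. R. Edmonds, *Angular Momentum in Quantum Mechanics* (Princeton University Press, 1957), Sec. 7.1.

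[16] J. Dukelsky, M. A. Martín-Delgado, T. Nishino and G. Sierra, Europhys. Lett. **43**, 457 (1998).

[17] C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).
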